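\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZN}{\Z_N}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\zP}{\widetilde{\mathcal{P}}}
\newcommand{\vecsum}{\mathfrak{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Braid relations from sign changes]{The discrete periodic Pitman transform:\\ braid relations from sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Engel et al.\ that the discrete periodic Pitman transform is an involution and satisfies the braid relations. The transform is known to refactor a product of two first-order difference operators. We show that a product of any number of these operators determines its factors once the sum of the weights in each factor is given. The only tool is the fact that each operator sends oscillating sequences to oscillating sequences. The argument uses no eigenvectors, matrix inverses, or genericity assumptions, and never computes a composition of two transforms. We also recover the invariance of multi-path polymer partition functions, and the zero-temperature forms of both results.
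\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The path transformation in Pitman's $2M-X$ theorem \cite{Pit75} has become a standard tool in the study of queues, directed polymers, and last-passage percolation. Two features account for much of its use. It satisfies braid relations, as shown by Biane, Bougerol, and O'Connell \cite{BBO05} (see \cite[Proposition 2.13]{BS26} for a recent queueing version), and it preserves passage times and partition functions \cite{NY04,Cor20,DOV22}.

A periodic form of the transform was introduced into the study of polymers by Corwin, Gu, and Sorensen \cite{CGS24}. Engel, Kra-Caskey, Lazorenko, Maia de Oliveira, Sorensen, Wong, Xu, and Zhang \cite{E25} showed that it retains both features. The aim of this note is a simpler proof of their first main theorem, restated as Theorem \ref{thm:braid}. The entire proof is Section \ref{sec:algebra}. It consists of a known identity, which we verify in a few lines, and a uniqueness lemma proved by looking at signs. For completeness, we also derive their polymer invariance, Theorem \ref{thm:polymer}, from the same identity.

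\subsection{The transform and its braid relations}
Fix an integer $N\ge 1$, and regard vectors in $\R^{\ZN}$ as $N$-periodic sequences indexed by $\Z$. Given $\X_1,\X_2\in\R^{\ZN}$, put $Y_i=X_{1,i+1}-X_{2,i}$ and
\begin{equation}\label{eq:QR}
Q_i:=\sum_{m=0}^{N-1}e^{Y_i+\cdots+Y_{i+m-1}},\qquad
R_i:=\sum_{m=1}^{N}e^{Y_i+\cdots+Y_{i+m-1}},
\end{equation}
where the term with $m=0$ equals $1$. In the cyclic notation of \cite{E25}, these are $Q_i=\sum_{j\in\ZN}e^{Y_{(i-1,j]}}$ and $R_i=\sum_{j\in\ZN}e^{Y_{[i,j]}}$. The \textit{discrete periodic Pitman transform} is $\Pcal(\X_1,\X_2):=(T,D)$, where
\begin{equation}\label{eq:pitman}
T_i:=X_{2,i-1}+\log\frac{R_{i-1}}{R_i},\qquad
D_i:=X_{1,i+1}+\log\frac{Q_{i+1}}{Q_i}.
\end{equation}
For $k\in\Z$, let $\Pcal_k$ act on $\X=(\X_j)_{j\in\Z}\in(\R^{\ZN})^{\Z}$ by replacing $(\X_k,\X_{k+1})$ with $\Pcal(\X_k,\X_{k+1})$ and leaving the other vectors alone. We call $\X_j$ the $j$th \textit{column} of $\X$.

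\begin{theorem}[{\cite[Theorem 1.1]{E25}}]\label{thm:braid}
For all $j,k\in\Z$, the following hold on $(\R^{\ZN})^{\Z}$:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item\label{it:inv} $\Pcal_k\Pcal_k=\mathrm{Id}$;
\item\label{it:braid} $\Pcal_k\Pcal_{k+1}\Pcal_k=\Pcal_{k+1}\Pcal_k\Pcal_{k+1}$;
\item\label{it:comm} $\Pcal_j\Pcal_k=\Pcal_k\Pcal_j$ whenever $|j-k|>1$.
\end{enumerate}
\end{theorem}

These are the Coxeter relations of the group $\mathcal S_\Z$ of permutations of $\Z$ that move finitely many points. Hence the assignment $(k,k+1)\mapsto\Pcal_k$ extends to an action $\sigma\mapsto\Pcal_\sigma$ of $\mathcal S_\Z$.

\subsection{Comparison to earlier proofs}
In \cite{E25}, Item \ref{it:inv} is obtained by substituting \eqref{eq:pitman} into itself. Item \ref{it:braid} is split into one identity for each of the three columns. One of these is imported from \cite[Proposition 5.13]{CGS24}. The other two are deduced from it using infinite matrices and a uniqueness statement for products of two such matrices \cite[Lemma 2.8]{E25}.

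The theorem also has a longer history under another name. In the variables $x_{ij}=e^{-X_{2,i}}$ and $x_{i,j+1}=e^{-X_{1,i}}$, the map $\Pcal$ is the map $s_j$ of \cite[Equation (4)]{KNY02}, known as the birational or geometric $R$-matrix. Yamada \cite{Yam01} established its relations by direct computation. Etingof \cite{Eti03} inverts the partial maps in projective coordinates, checks the resulting rational identities, and obtains the middle column from a result of \cite{ESS99}. Lam and Pylyavskyy \cite[Theorem 6.3]{LP12} work within their theory of totally nonnegative periodic matrices and reduce to a Zariski dense set of inputs. Frieden \cite[Theorem 5.10]{Fri17} treats a generalization to Grassmannians.

The shortest earlier proof that we know, and the closest to ours, is due to Kajiwara, Noumi, and Yamada \cite[Section 3]{KNY02}. We take from them the plan of deducing all relations from the uniqueness of a factorization. To prove uniqueness for three factors \cite[Lemma 3.1]{KNY02}, they expand the product into $3N$ polynomial equations, eliminate two of the unknown vectors, linearize the remaining recursion with $3\times3$ transfer matrices, and count the eigenvectors of the monodromy matrix for generic inputs.

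Our contribution is to replace all of those steps with one observation: if $x>0$ and $g_i>0\ge g_{i+1}$, then $xg_i-g_{i+1}>0$. This gives uniqueness for every input and any number of factors, without expanding the product (Lemma \ref{lem:unique}). The observation itself is classical. It is the discrete form of Rolle's theorem, which underlies the theories of disconjugacy \cite{Pol22,Har78} and of variation-diminishing maps \cite{Sch30}. We are not aware of an earlier use of it to prove Theorem \ref{thm:braid}.

\subsection{Polymers in a periodic environment}
Place the weight $X_{k,i}$ at the vertex $(k,i)\in\Z^2$. For tuples $U=(u_1,\dots,u_r)$ and $V=(v_1,\dots,v_r)$ of vertices, let $\Pi_{U,V}$ be the set of families $\pi$ of $r$ vertex-disjoint up-right paths, with the $p$th path running from $u_p$ to $v_p$. The partition function is
\[
Z^{\X}(V\mid U):=\sum_{\pi\in\Pi_{U,V}}\ \prod_{(k,i)\in\pi}e^{X_{k,i}}.
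\]
For $\varphi\in\mathcal S_r$, write $V_\varphi=(v_{\varphi(1)},\dots,v_{\varphi(r)})$. Let $\Psi$ be the set of pairs $(U,V)$ for which $\Pi_{U,V_\varphi}$ is nonempty exactly when $\varphi$ is the identity.

\begin{theorem}[{\cite[Theorem 1.4]{E25}}]\label{thm:polymer}
Let $\sigma\in\mathcal S_\Z$ and $(U,V)\in\Psi$. Suppose that $\sigma(\Z_{<a})=\Z_{<a}$ for each $(a,b)\in U$, and that $\sigma(\Z_{>c})=\Z_{>c}$ for each $(c,d)\in V$. Then, for all $\X\in(\R^{\ZN})^\Z$,
\[
Z^{\Pcal_\sigma\X}(V\mid U)=Z^{\X}(V\mid U).
\]
\end{theorem}

We claim no new idea for this theorem. Our proof is a condensed form of the one in \cite{E25}, which builds on \cite{NY04,Cor20}.

\subsection{Zero temperature}
The zero-temperature transform $\zP$ is defined by \eqref{eq:pitman}, with each $\log Q_i$ and $\log R_i$ replaced by the largest exponent in the corresponding sum \eqref{eq:QR}. The last-passage time is $G^\X(V\mid U):=\max_{\pi\in\Pi_{U,V}}\sum_{(k,i)\in\pi}X_{k,i}$.

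\begin{corollary}[{\cite[Theorems 1.8 and 1.9]{E25}}]\label{cor:zero}
Theorems \ref{thm:braid} and \ref{thm:polymer} remain true with $\zP$ and $G$ in place of $\Pcal$ and $Z$.
\end{corollary}

\subsection{Organization of the paper}
Section \ref{sec:algebra} proves Theorem \ref{thm:braid} and relies on no outside result. Theorem \ref{thm:polymer} is proved in Section \ref{sec:polymer}, and Corollary \ref{cor:zero} in Appendix \ref{appx:zero}.

\section{Difference operators and the braid relations}\label{sec:algebra}

\subsection{Operator encoding}
For $\mathbf W\in\R^{\ZN}$, set $\vecsum(\mathbf W):=W_1+\cdots+W_N$, and define an operator $L(\mathbf W)$ on the space $\R^\Z$ of all real sequences, periodic or not, by
\[
\bigl(L(\mathbf W)f\bigr)_i:=e^{-W_i}f_i-f_{i+1}.
\]
This operator is surjective, because $L(\mathbf W)f=g$ can be solved recursively in both directions from $f_0=0$.

Up to signs, the next lemma is \cite[Equations (11)--(13)]{KNY02}; see also \cite[Lemmas 2.1 and 2.6]{E25}. We include the proof.

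\begin{lemma}\label{lem:refactor}
If $(T,D)=\Pcal(\X_1,\X_2)$, then
\[
\vecsum(T)=\vecsum(\X_2),\qquad \vecsum(D)=\vecsum(\X_1),\qquad\text{and}\qquad L(D)L(T)=L(\X_2)L(\X_1).
\]
\end{lemma}

\begin{proof}
The logarithms in \eqref{eq:pitman} telescope over a period, which gives the first two equalities. For the third, write $x_i,y_i,t_i,d_i$ for $e^{-X_{1,i}},e^{-X_{2,i}},e^{-T_i},e^{-D_i}$. Since
\[
\bigl(L(\X_2)L(\X_1)f\bigr)_i=x_iy_i\,f_i-(x_{i+1}+y_i)f_{i+1}+f_{i+2},
\]
we need $t_id_i=x_iy_i$ and $t_{i+1}+d_i=x_{i+1}+y_i$. By \eqref{eq:QR}, the difference $\kappa:=R_i-Q_i=e^{\vecsum(Y)}-1$ does not depend on $i$. Also $R_i=e^{Y_i}Q_{i+1}$, that is, $y_i/R_i=x_{i+1}/Q_{i+1}$. Thus \eqref{eq:pitman} reads
\[
t_i=y_{i-1}\frac{R_i}{R_{i-1}}=x_i\frac{R_i}{Q_i},\qquad
d_i=x_{i+1}\frac{Q_i}{Q_{i+1}}=y_i\frac{Q_i}{R_i}.
\]
Hence $t_id_i=x_iy_i$, and $t_{i+1}-x_{i+1}=\kappa x_{i+1}/Q_{i+1}=\kappa y_i/R_i=y_i-d_i$.
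\end{proof}

\subsection{Proof of Theorem \ref{thm:braid}}
The transform therefore keeps a product of operators and exchanges two sums. The key lemma says that these data determine the columns.

\begin{lemma}\label{lem:unique}
Let $\X_1,\dots,\X_n,\X_1',\dots,\X_n'\in\R^{\ZN}$ satisfy $\vecsum(\X_k)=\vecsum(\X'_k)$ for every $k$, and
\begin{equation}\label{eq:products}
L(\X_n)\cdots L(\X_1)=L(\X'_n)\cdots L(\X'_1).
\end{equation}
Then $\X_k=\X_k'$ for every $k$.
\end{lemma}

We deduce the theorem first and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{thm:braid}]
By Lemma \ref{lem:refactor}, the map $\Pcal_k\Pcal_k$ preserves $L(\X_{k+1})L(\X_k)$ and the sums of both columns. It changes no other column, so Lemma \ref{lem:unique} with $n=2$ gives Item \ref{it:inv}.

Likewise, both sides of Item \ref{it:braid} preserve $L(\X_{k+2})L(\X_{k+1})L(\X_k)$, reverse the order of the sums of these three columns, and change no other column. They are equal by Lemma \ref{lem:unique} with $n=3$.

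In Item \ref{it:comm}, the two maps act on disjoint pairs of columns.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
Say that $g\in\R^\Z$ \textit{oscillates} if each of the inequalities $g_i>0$ and $g_i<0$ holds for arbitrarily large $i$. In that case there are arbitrarily large $i$ with $g_i>0\ge g_{i+1}$, and for these $i$ we have $(L(\mathbf W)g)_i>0$, whatever $\mathbf W$ is. The same applies to $-g$. Thus
\begin{equation}\label{eq:rolle}
\text{if $g$ oscillates, then so does $L(\mathbf W)g$.}
\end{equation}

Define a positive sequence $f$ by $f_0=1$ and $f_{i+1}=e^{-X'_{1,i}}f_i$ for $i\in\Z$. Then
\[
L(\X_1')f=0\qquad\text{and}\qquad \bigl(L(\X_1)f\bigr)_i=\bigl(e^{-X_{1,i}}-e^{-X'_{1,i}}\bigr)f_i.
\]
Suppose that $\X_1\ne\X_1'$. Their sums agree, so $X_{1,i}-X'_{1,i}$ takes both signs in every period, and $L(\X_1)f$ oscillates. By \eqref{eq:rolle}, the left side of \eqref{eq:products} sends $f$ to an oscillating sequence. But the right side sends $f$ to $0$, a contradiction.

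Hence $\X_1=\X_1'$. Since $L(\X_1)$ is surjective, it cancels from \eqref{eq:products}, and induction on $n$ finishes the proof.
\end{proof}

\begin{remark}
Positivity of the coefficients $e^{-W_i}$ is essential in Lemma \ref{lem:unique}. Take $N=2$, and replace these coefficients by either $(1,-1)$ or $(-1,1)$. The two choices have the same product over a period, and both operators square to $f\mapsto(f_i+f_{i+2})_{i\in\Z}$. This is why algebraic versions of the lemma have to exclude some inputs.
\end{remark}

\section{Invariance of partition functions}\label{sec:polymer}

\begin{proof}[Proof of Theorem \ref{thm:polymer}]
We begin with a single path from $(a,b)\in U$ to $(c,d)\in V$. If $a>c$, the partition function vanishes in every environment, so assume $a\le c$. Put $z^{(k)}_i:=Z^\X\bigl((c,d)\mid(k,i)\bigr)$. Splitting paths according to their first step gives $L(\X_k)z^{(k)}=z^{(k+1)}$ for $k<c$, and $L(\X_c)z^{(c)}=\mathbf 1_{\{d\}}$. Therefore
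\[
L(\X_c)\cdots L(\X_a)\,z^{(a)}=\mathbf 1_{\{d\}}.
\]
The sequence $z^{(a)}$ vanishes for all large $i$. Each $L(\mathbf W)$ maps the space of such sequences into itself, and does so injectively because it preserves the position of the last nonzero entry. So $z^{(a)}$ depends on $\X$ only through the product $L(\X_c)\cdots L(\X_a)$. By Lemma \ref{lem:refactor}, this product is unchanged by $\Pcal_k$ whenever $k\notin\{a-1,c\}$.

Cut $\Z$ into the intervals $\Z_{<a}$, $\{a,\dots,c\}$, and $\Z_{>c}$. By hypothesis, $\sigma$ maps each of them onto itself, so it is a product of transpositions $(k,k+1)$ with $k\notin\{a-1,c\}$. It follows that $Z^{\Pcal_\sigma\X}(v\mid u)=Z^\X(v\mid u)$ for all $u\in U$ and $v\in V$.

For several paths, the Lindstr\"om--Gessel--Viennot lemma \cite{Lin73,GV85} states that, in any environment,
\[
\det\bigl(Z^\X(v_q\mid u_p)\bigr)_{p,q=1}^r=\sum_{\varphi\in\mathcal S_r}\operatorname{sgn}(\varphi)\,Z^\X(V_\varphi\mid U).
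\]
(To get this from the usual edge-weighted form, give each edge the weight $e^{X_{k,i}}$ of its head $(k,i)$, and multiply row $p$ by the weight of $u_p$.) For $(U,V)\in\Psi$, the right side equals $Z^\X(V\mid U)$. We have shown that $\Pcal_\sigma$ preserves each entry on the left.
\end{proof}

\appendix
\section{The zero-temperature limit}\label{appx:zero}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
We pass to the limit as in \cite{E25}. For $\beta>0$, the maps $\Pcal_k^\beta\X:=\beta^{-1}\Pcal_k(\beta\X)$ satisfy the relations of Theorem \ref{thm:braid}. Under the hypotheses of Theorem \ref{thm:polymer}, the composition $\Pcal^\beta_\sigma$ preserves the function $\X\mapsto\beta^{-1}\log Z^{\beta\X}(V\mid U)$. For real $w_1,\dots,w_m$, we have
\[
0\le\beta^{-1}\log\sum_{j=1}^m e^{\beta w_j}-\max_j w_j\le\beta^{-1}\log m.
\]
Hence $\Pcal_k^\beta\to\zP_k$ and $\beta^{-1}\log Z^{\beta\X}(V\mid U)\to G^\X(V\mid U)$ as $\beta\to\infty$, uniformly in $\X$. The limits are continuous, so finite compositions converge as well, and every identity passes to the limit.
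\end{proof}

\end{document}
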